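# The Noether number of a finite group is its largest element order, up to a factor $|G|^{o(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noether proved that in characteristic zero the polynomial invariants of a finite group $G$ are generated in degree at most $|G|$. We prove that they are generated in degree at most $C_\varepsilon\, n\,|G|^\varepsilon$, where $n$ is the largest order of an element of $G$. Since $n$ is a lower bound, this determines the Noether number of every finite group up to a factor $|G|^{o(1)}$. We also prove explicit bounds, which answer in characteristic zero two questions of Hegedűs, Maróti and Pyber.

## 1. Introduction

For a finite group $G$, the *Noether number* $\beta(G)$ is the least $d$ such that $\mathbb C[V]^G$ is generated in degree at most $d$ for every finite-dimensional representation $V$. Its value is the same over every field of characteristic zero. Write $n(G)$ for the largest order of an element of $G$.

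### Previous results

Noether [N] proved $\beta(G)\le |G|$. Schmid [S] proved that equality holds only for cyclic groups, and that $\beta(H)\le\beta(G)$ for $H\le G$. Hence
$$n(G)\le\beta(G)\le|G|.$$
Domokos and Hegedűs [DH] proved $\beta(G)\le\frac34|G|$ for noncyclic $G$. Cziszter and Domokos [CD] classified the groups with $\beta(G)\ge\frac12|G|$.

The strongest general bounds I know of are due to Hegedűs, Maróti and Pyber [HMP]. They proved:

- $\beta(G)\le |C|^{0.1}|G|^{0.9}$ for soluble $G$, where $C$ is a largest characteristic cyclic subgroup;
- $\beta(S)\le|S|^{39/40}$ for simple groups $S$ of Lie type.

They left open whether alternating groups admit a fixed power saving. They also asked whether every $G$ has a characteristic cyclic subgroup of index polynomial in $|G|/\beta(G)$.

Large gaps remained even for small families. For the nonabelian group of order $pq$, with primes $q<p$, the bound in [CD] is $O(p+q\sqrt p)$, whereas Pawale conjectured the value $p+q-1$. For the Heisenberg group of order $p^3$, with $p\ge5$, Cziszter [C] proved $\beta<p^2$.

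### New results

**Theorem A.** *For every $\varepsilon>0$ there is $C_\varepsilon$ such that every finite group $G$ satisfies*
$$n(G)\ \le\ \beta(G)\ \le\ C_\varepsilon\, n(G)\,|G|^{\varepsilon}.$$

The proof does not use the classification of finite simple groups. It uses a structure theorem of Breuillard and Tointon, and gives no explicit value of $C_\varepsilon$. The next two bounds are explicit. Logarithms are natural unless indicated.

**Theorem B.** *Let $G\neq1$, and let $D$ be the largest diameter of a connected undirected Cayley graph of a subgroup of $G$. Then*
$$\beta(G)\le125\,\lceil\log_2|G|\rceil\,\exp\sqrt{8\log|G|\,\log(10D)}.$$

**Theorem C.** *Let $|G|=p^a$ with $p$ prime and $a\ge1$. Let $t$ be the nilpotency index of the augmentation ideal of $\mathbb F_p[G]$. Then*
$$\beta(G)\le at+1\le a^3n(G)+1.$$
*In particular $\beta\le12p-8$ for the Heisenberg group of order $p^3$, $p$ odd.*

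**Corollary D.**

1. *For large $m$, every $G\le\mathrm{Sym}(m)$ has $\beta(G)\le\exp\big(3(m\log m)^{3/4}\big)$. For $m\ge2$, every $G\le\mathrm{GL}_m(q)$ has $\beta(G)\le q^{O(m^{3/2}\log m)}$.*
2. *There is an absolute constant $c_0$ such that every finite group $G$ has a characteristic cyclic subgroup of index at most $(|G|/\beta(G))^{c_0}$.*
3. *Simple groups $S$ of Lie type of bounded rank satisfy $\beta(S)=n(S)^{1+o(1)}$.*
4. *The nonabelian group of order $pq$, with primes $q<p$, has Noether number $p^{1+o(1)}$, uniformly in $q$.*

Parts 1 and 2 answer the two questions above in characteristic zero. In [HMP, §8] it is also asked whether $\beta(S)\le n(S)^2$ for simple $S$. Part 3 confirms this for all but finitely many groups of each Lie rank.

The factor $|G|^\varepsilon$ cannot be replaced by $o(\log|G|)$, since $\beta(C_2^a)=a+1$. I do not know whether a power of $\log|G|$ suffices for all groups. No claim is made here in positive characteristic.

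### Method

Noether used the power sums of the conjugates of a linear form. We use similar sums, but estimate them in a Hilbert norm.

A nonzero functional on the coinvariants of large degree attains its norm at the power of some unit vector $x$. Elements of $G$ that move $x$ far contribute exponentially little to our sums. By pigeonholing over scales, the other elements lie in few cosets of one subgroup. These cosets are cancelled exactly by a local form of the identity in Fogarty's proof of Noether's bound [F], as simplified by Benson. This proves Theorem B. Linear dependence on $n(G)$ needs a further argument for nilpotent groups, in Sections 4–6.

## 2. Three lemmas

Throughout, $G\ne1$, $n=n(G)$ and $\lambda=\lceil\log_2|G|\rceil$. In any section of $G$, a strictly increasing chain of subgroups has at most $\lambda$ steps. Hence every generating set of a section contains a generating subset of size at most $\lambda$.

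Let $V$ be a finite-dimensional unitary representation, with inner product linear in the first variable. For $N\le G$, let $P_N=|N|^{-1}\sum_{g\in N}g$ be the orthogonal projection onto $V^N$. If every element of $N$ moves $x$ by at most $r$, then $|x-P_Nx|\le r$.

Let $R=\bigoplus R_d$ be the symmetric algebra of $V$. Let $I=R^G_+R$ be the ideal generated by the homogeneous invariants of positive degree. If $R_d\subseteq I$, then every homogeneous invariant of degree greater than $d$ lies in $R^G_+R_+$, and so, after averaging, in $(R^G_+)^2$. **Thus, to prove $\beta(G)\le d$, it suffices to show that $R_d\subseteq I$ for every $V$.**

For $f\in R$, let $\|f\|$ be the infimum of $\sum|c_i|$ over all expressions $f=\sum c_ip_i$ in which each $p_i$ is a product of unit vectors. The empty product is allowed. This quantity is subadditive and submultiplicative.

We use Banach's theorem [B]: a symmetric multilinear form $\psi$ on a Hilbert space satisfies
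$$\sup_{|v_i|=1}|\psi(v_1,\dots,v_j)|=\sup_{|v|=1}|\psi(v,\dots,v)|.$$

**Lemma 1.** *Suppose $d\ge1$ and $R_d\not\subseteq I$. Then there are a unit vector $x$ and a linear map $\varphi:R_{\le d}\to\mathbb C$ such that:*

(a) *$\varphi(1)=1$, $\varphi$ vanishes on $I\cap R_{\le d}$, and $\varphi(xf)=\varphi(f)$ when $\deg f<d$;*

(b) *$|\varphi(f)|\le\|f\|$;*

(c) *if $0<\delta\le1$ and $3j\le\delta^2d$, then*
$$|\varphi(v_1\cdots v_j)|\le\prod_{i=1}^j\big(|\langle v_i,x\rangle|+\delta|v_i|\big).$$

*Proof.* Take a nonzero functional $\varphi$ on $R_d$ vanishing on $I\cap R_d$. Let $x$ maximize $|\varphi(x^d)|$ on the unit sphere, and scale $\varphi$ so that $\varphi(x^d)=1$. For $f\in R_j$ with $j<d$, put $\varphi(f)=\varphi(fx^{d-j})$. Then (a) is clear, and (b) follows from Banach's theorem.

Let $u\perp x$ be a unit vector. For $\zeta\in\mathbb C$,
$$\Big|\sum_i\binom di\zeta^i\varphi(u^i)\Big|=|\varphi((x+\zeta u)^d)|\le(1+|\zeta|^2)^{d/2}.$$
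Apply Cauchy's estimate on the circle $|\zeta|^2=i/d$, and use $\binom di\ge(d/i)^i$. This gives
$$|\varphi(u^i)|\le(ei/d)^{i/2}\le\delta^i\qquad(1\le i\le j).$$
By Banach's theorem on $x^\perp$, we get $|\varphi(u_1\cdots u_i)|\le\delta^i|u_1|\cdots|u_i|$ for all $u_1,\dots,u_i\perp x$. Now write $v_i=\langle v_i,x\rangle x+u_i$ and expand. ∎

We call such a pair $(\varphi,x)$ a *witness of degree $d$*.

Let $\mathcal F$ be the set of finite sums of functions $G\to R$ of the form $g\mapsto a\cdot g(b)$, with $a\in R$ and $b\in R_+$. It is closed under products, under multiplication by elements of $R$, and under right translation. Every $F\in\mathcal F$ satisfies $\sum_{g\in G}F(g)\in I$.

**Lemma 2.** *Let $(\varphi,x)$ be a witness of degree $d$. Let $H\le L\le G$ and $M=[L:H]$. Let $\Theta_1,\dots,\Theta_M\in\mathcal F$ satisfy $\Theta_j(gh)=\Theta_j(g)$ for all $g\in G$ and $h\in H$. Suppose that $M\kappa\le1$ and*
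$$\|\Theta_j(1)\|\le B,\qquad\|\Theta_j(g)\|\le\kappa B\quad(g\notin L).$$
*If $\|f\|\le1$ and $\deg f+\sum_j\max_g\deg\Theta_j(g)\le d$, then*
$$\Big|\varphi\Big(f\prod_j\Theta_j(1)\Big)\Big|\le2M|G|\kappa B^M.$$

*Proof.* Write $L=\bigcup_jHt_j^{-1}$, and put
$$\Theta=\prod_j\Theta_j(1),\qquad Q(g)=\prod_j\big(\Theta_j(1)-\Theta_j(gt_j)\big).$$
The function $Q-\Theta$ lies in $\mathcal F$. If $g\in L$, then $gt_j\in H$ for some $j$, so $Q(g)=0$. Hence
$$|L|\,\Theta\equiv\sum_{g\notin L}(Q(g)-\Theta)\pmod I.$$
If $g\notin L$, then no $gt_j$ lies in $L$, so
$$\|Q(g)-\Theta\|\le B^M\big((1+\kappa)^M-1\big)\le2M\kappa B^M.$$
Multiply the congruence by $f$ and apply $\varphi$. ∎

Given a subgroup $N\le G$ and a unit vector $z$, put
$$z_g=z+\tfrac12(gv-v),\qquad\text{where } v=P_Nz.\tag{1}$$
Then $z_1=z$, and $z_g$ depends only on the coset $gN$.

**Lemma 3.**

(a) *If $g$ normalizes $N$, then $|z_g|^2=1-\frac14|gv-v|^2$.*

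(b) *If $|z-v|\le r/10$ and $|gz-z|\ge r$, then $|z_g|\le e^{-r^2/25}$.*

*Proof.* Put $\Delta=|gv-v|$. Since $\operatorname{Re}\langle v,gv-v\rangle=-\Delta^2/2$,
$$|z_g|^2=1-\Delta^2/4+\operatorname{Re}\langle z-v,gv-v\rangle.$$
In (a), $gv-v\in V^N$, so the last term vanishes. In (b), $\Delta\ge0.8r\ge8|z-v|$, so $|z_g|^2\le1-\Delta^2/8\le1-0.08r^2$. ∎

## 3. Proof of Theorem B

Fix an integer $s\ge1$. Suppose there is a witness $(\varphi,x)$ of degree
$$d=\big\lfloor125\lambda\,|G|^{1/s}(10D)^{2s-2}\big\rfloor.$$
Let $L_j$ be the subgroup generated by the elements $g$ with $|gx-x|\le(10D)^{-j}$. These subgroups decrease with $j$, so $M=[L_{j-1}:L_j]\le|G|^{1/s}$ for some $1\le j\le s$. Put
$$L=L_{j-1},\qquad N=H=L_j,\qquad r=(10D)^{1-j},\qquad k=125\lambda r^{-2}.$$
Then $k$ is an integer and $Mk\le d$.

Every element of $N$ is a product of at most $D$ of its generators, and so moves $x$ by at most $r/10$. Thus $v=P_Nx$ satisfies $|x-v|\le r/10$. Put $u=x-v/2$ and
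$$F(g)=x_g^{\,k}-u^k=(u+gv/2)^k-u^k.$$
Then $F\in\mathcal F$, and $F$ is right $N$-invariant.

Put $\kappa_0=e^{-kr^2/25}=e^{-5\lambda}\le|G|^{-7}$. Since $|u|^2\le\frac14+\frac1{100}$, we have $\|u^k\|\le\kappa_0$. Hence $\|F(1)\|\le1+\kappa_0$. Lemma 3(b) gives $\|F(g)\|\le2\kappa_0$ for $g\notin L$. Expanding $F(1)^M=(x^k-u^k)^M$, and applying Lemma 2 with every $\Theta_j=F$, we get
$$2-(1+\kappa_0)^M\le|\varphi(F(1)^M)|\le4M|G|\kappa_0(1+\kappa_0)^M.$$
This is impossible, because $M|G|\kappa_0\le|G|^{-5}\le1/32$. So $\beta(G)\le d$. The theorem follows on taking
$$s=\Big\lceil\sqrt{\log|G|\,/\,(2\log(10D))}\Big\rceil.\qquad∎$$

## 4. Rich sequences of weight vectors

Let $N\trianglelefteq H\le G$. Suppose that $\Gamma=H/N$ is nilpotent of class at most $c$, with lower central series $\gamma_j(\Gamma)$. Let $A$ be an abelian normal subgroup of $\Gamma$. The group $\Gamma$ acts on $V^N$.

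A *weight vector* is a unit vector $w\in V^N$ with $aw=\chi(a)w$ for all $a\in A$. The character $\chi\in\widehat A$ is its *weight*. For a nonempty sequence $\mathbf w=(w_i)$ of weight vectors, with weights $\chi_i$, put
$$C_a=\{i:\chi_i(a)\ne1\},\qquad\Pi(\mathbf w)=\prod_iw_i\in R.$$
Note that $C_{a^{-1}}=C_a$ and $C_{ab}\subseteq C_a\cup C_b$.

Set $\tau=400n\lambda^2$. Call $\mathbf w$ *rich* if
$$|C_a|\ge3^{j-1}\tau\qquad\text{whenever }1\ne a\in A\cap\gamma_j(\Gamma).$$

**Lemma 4.** *If $\mathbf w$ is rich, there are nonempty index sets $S_\chi$, for $\chi\in\widehat A$, such that:*

(a) *$\prod_{i\in S_\chi}\chi_i=\chi$;*

(b) *for every $h\in\Gamma$, replacing $w_i$ by $hw_i$ for all $i\in S_\chi$ gives a rich sequence.*

*Proof.* If $A=1$, take all the indices. Assume $A\ne1$.

*A small set of indices whose subproducts cover $\widehat A$.* We use the growth argument of Erdős and Heilbronn [EH]. Since $|C_a|\ge\tau$ for every $a\neq1$, the weights still generate $\widehat A$ after any $\tau/100=4n\lambda^2$ indices are removed.

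Start with $X=\{1\}\subseteq\widehat A$. Suppose $|X|\le|A|/2$. The function $\partial(\psi)=|\psi X\setminus X|$ satisfies $\partial(\psi\psi')\le\partial(\psi)+\partial(\psi')$. Its mean over $\widehat A$ is $|X|(1-|X|/|A|)\ge|X|/2$. The unused weights contain a generating set of size at most $\lambda$, and each has order at most $n$. So every character is a product of at most $n\lambda$ unused weights, with repetition allowed. Hence some unused index $i$ has
$$\partial(\chi_i)\ge|X|/(2n\lambda).$$
Use this index, and replace $X$ by $X\cup\chi_iX$.

The size of $X$ at least doubles every $2n\lambda$ steps, so $|X|>|A|/2$ after at most $2n\lambda^2$ steps. Repeat with fresh indices to get $X'$ with $|X'|>|A|/2$. Then $XX'=\widehat A$. So there is a set $J$ of at most $\tau/100$ indices such that every character is the product of the weights over some subset of $J$.

*Balancing.* Choose a uniformly random set $S$ of indices. By Hoeffding's inequality, $|S\cap C_a|$ differs from $|C_a|/2$ by more than $|C_a|/12$ with probability at most $2e^{-|C_a|/72}$. Since $2|A|e^{-\tau/72}<1$, some $S$ avoids these events for all $a\ne1$. Alter this $S$ inside $J$ to obtain $S_\chi$ satisfying (a). Then
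$$|C_a\cap S_\chi|\ge|C_a|/3,\qquad|C_a\setminus S_\chi|\ge|C_a|/3\qquad(a\neq1).$$
In particular $S_\chi$ is nonempty.

*Proof of (b).* Write $a^h=h^{-1}ah$. The vector $hw_i$ has weight $a\mapsto\chi_i(a^h)$. So the sets belonging to the new sequence are
$$C'_a=(C_a\setminus S_\chi)\cup(C_{a^h}\cap S_\chi).$$
Let $1\ne a\in A\cap\gamma_j(\Gamma)$. If $a^h=a$, then $C_a'=C_a$. Otherwise $1\ne a^{-1}a^h\in A\cap\gamma_{j+1}(\Gamma)$, and
$$|C'_a|\ge\tfrac13\big(|C_a|+|C_{a^h}|\big)\ge\tfrac13|C_{a^{-1}a^h}|\ge3^{j-1}\tau.\qquad∎$$

## 5. The main estimate

Put $T=\lceil\sqrt n\rceil$, so that $n\le T^2\le4n$.

**Proposition 5.** *Let $(\varphi,x)$ be a witness of degree $d$. Let $N,H,\Gamma,A,c$ be as in Section 4. Let $H\le L\le G$, $M=[L:H]$, $x_0=P_Nx$ and $0<10\rho\le r\le1$. Assume:*

(i) *$|x-x_0|\le r/40$, and $|gx-x|\ge r$ for all $g\notin L$;*

(ii) *for each $a\in A\setminus\{1\}$, we have $|a^ix_0-x_0|\ge\rho$ for some $i$;*

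(iii) *for each $h\in\Gamma\setminus A$, we have $|h^ix_0-x_0|\ge\rho$ for some $1\le i\le T$.*

*Then $d\le C\,3^c\,n\,M^4\lambda^6\rho^{-8}$, where $C$ is an absolute constant.*

*Proof.* Put
$$m=2\cdot3^c\tau\lambda^2,\qquad E=\lceil\log_2(8|G|/\rho)\rceil,\qquad U=2E^2Mm,$$
$$k=\lceil1000U/\rho^2\rceil,\qquad K=Mk+U,\qquad\delta=\rho^2/(1000M).$$
Since $E=O(\lambda/\rho)$, it suffices to prove $d<3K/\delta^2$. Suppose not. Then $K\le d$, and Lemma 1(c) applies to products of at most $K$ vectors. Note also that $U\ge10nM\lambda$.

**Step 1: a product of rich sequences on which $\varphi$ is not too small.**

Let $W_1=V^N$. For $1\ne a\in A$, let $W_a$ be the orthogonal complement in $V^N$ of the vectors fixed by $a$. Each $W_a$ is $A$-stable.

The projection $b$ of $x$ onto $W_a$ has $|b|\ge\rho/2$. For $a=1$ this follows from (i). For $a\ne1$ it follows from (ii), since $a^ix_0-x_0=a^ib-b$.

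We build a product $q$ of unit vectors, starting from $q=1$. Suppose we want to append a weight vector from $W_a$. Write $b/|b|=|b|x+u$, where $u\perp x$ and $|u|\le1$. By Lemma 1(a),
$$|b|\,\varphi(q)=\varphi(qb/|b|)-\varphi(qu).$$
So one of the two terms on the right has modulus at least $(\rho/4)|\varphi(q)|$.

- *Success.* Suppose the first term does. Decomposing $b/|b|$ into weight components gives a weight vector $w\in W_a$ with $|\varphi(qw)|\ge\frac{\rho}{4|G|}|\varphi(q)|$. Replace $q$ by $qw$.
- *Failure.* Otherwise replace $q$ by $qu/|u|$, and try again.

Suppose there have been $p$ successes and $p'$ failures, with $p+p'\le U$. Lemma 1(c) gives
$$\Big(\frac\rho{4|G|}\Big)^p\Big(\frac\rho4\Big)^{p'}\le|\varphi(q)|\le2^p\delta^{p'}.$$
As $\delta\le\rho/8$, it follows that $p'\le Ep$. So while $p\le Mm$ we have $p+p'\le(E+1)Mm<U$, and the number of factors never reaches $U$. We can therefore obtain up to $Mm$ weight vectors, from spaces $W_a$ chosen as we go, while keeping
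$$|\varphi(q)|\ge2^{-E(E+1)Mm}\ge2^{-U}.$$

We use these vectors to build $M$ rich sequences, one after another. Start each sequence with a vector from $W_1$. Put $\sigma=3^c\tau$. As long as some $a\ne1$ has $|C_a|<\sigma$, append $\lambda\sigma$ weight vectors from $W_a$.

To count these rounds, let $A_0$ be the subgroup generated by the elements $a$ with $|C_a|<\sigma$. It is generated by at most $\lambda$ of them, so $|C_{a'}|<\lambda\sigma$ for all $a'\in A_0$. A round can only shrink $A_0$, and it removes the chosen $a$ from $A_0$. Hence there are at most $\lambda$ rounds. The resulting sequence is rich and has length at most $m$.

Let $f$ be the product of the vectors appended at failures. We have found rich sequences $\mathbf w_1,\dots,\mathbf w_M$ with
$$\|f\|\le1,\qquad\deg\Big(f\prod_j\Pi(\mathbf w_j)\Big)<U,\qquad\Big|\varphi\Big(f\prod_j\Pi(\mathbf w_j)\Big)\Big|\ge2^{-U}.$$

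**Step 2: a second maximization.**

Keep $f$ and the lengths of the sequences fixed. Choose unit vectors $z_j\in V$ and rich sequences $\mathbf w_j$ of these lengths so as to maximize
$$\mu=\Big|\varphi\Big(f\prod_{j=1}^Mz_j^k\,\Pi(\mathbf w_j)\Big)\Big|.$$
The maximum exists by compactness. The choice $z_j=x$ shows that $\mu\ge2^{-U}$.

Multiply each $z_j$ by a scalar of modulus one so that $\alpha_j=\langle z_j,x\rangle\in[0,1]$. By Lemma 1(c),
$$2^{-U}\le\mu\le2^U\prod_j(\alpha_j+\delta)^k.$$
Therefore
$$\alpha_j+\delta\ge4^{-U/k}(1+\delta)^{1-M}\ge1-2U/k-(M-1)\delta.$$
Thus $\alpha_j\ge1-3\rho^2/1000$, and so
$$|z_j-x|\le\rho/4.\tag{2}$$

**Step 3: summing over $\Gamma$ causes little cancellation.**

Write $\mathbf w_j=(w_{j,i})_i$, and let $S_{j,\chi}$ be the sets given by Lemma 4. In the notation (1), define for $g\in G$
$$F_j(g)=\big((z_j)_g\big)^k\cdot\frac1{|A|}\sum_{\chi\in\widehat A}\ \prod_{i\in S_{j,\chi}}gw_{j,i}\prod_{i\notin S_{j,\chi}}w_{j,i}.$$
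Since the sets $S_{j,\chi}$ are nonempty, $F_j\in\mathcal F$. The value $F_j(g)$ depends only on $gN$. On $\Gamma$ there are three cases.

- At the identity, $F_j(1)=z_j^k\,\Pi(\mathbf w_j)$.
- If $1\ne a\in A$, then $F_j(a)=0$, by Lemma 4(a) and $\sum_\chi\chi(a)=0$.
- Let $h\in\Gamma\setminus A$, and put $v=P_Nz_j$. By (2), $|v-x_0|\le\rho/4$. So (iii) gives $|h^iv-v|\ge\rho/2$ for some $1\le i\le T$, and hence $|hv-v|\ge\rho/(2T)$. By Lemma 3(a),
$$|(z_j)_h|^k\le\kappa_1:=\exp\big(-k\rho^2/(128n)\big).$$
By Lemma 4(b), $F_j(h)$ is an average of elements $\theta z^k\,\Pi(\mathbf w)$, where $0\le\theta\le\kappa_1$, $z$ is a unit vector, and $\mathbf w$ is rich of the same length as $\mathbf w_j$.

By the maximality of $\mu$, all $h_1,\dots,h_M\in\Gamma$ therefore satisfy
$$\Big|\varphi\Big(f\prod_jF_j(h_j)\Big)\Big|\le\mu\,\kappa_1^{\#\{j\,:\,h_j\ne1\}},$$
with equality when every $h_j=1$. Also $\kappa_1\le e^{-U/n}\le e^{-10M\lambda}$, so $M|G|\kappa_1\le1/4$.

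Put $\Theta_j(g)=\sum_{hN\in H/N}F_j(gh)$. This function lies in $\mathcal F$ and is right $H$-invariant. The preceding estimates give
$$\Big|\varphi\Big(f\prod_j\Theta_j(1)\Big)\Big|\ge\mu\big(2-(1+|G|\kappa_1)^M\big)\ge2^{-U-1}.\tag{3}$$

**Step 4: the elements outside $L$.**

Step 3 shows that $\|\Theta_j(1)\|\le|G|$. Let $g\notin L$. By (i) and (2),
$$|z_j-P_Nz_j|\le r/20,\qquad|gz_j-z_j|\ge r/2.$$
Lemma 3(b), with $r/2$ in place of $r$, gives
$$\|F_j(g)\|\le e^{-kr^2/100}\le e^{-k\rho^2}\le e^{-1000U}.$$
The coset $gH$ is disjoint from $L$, so $\|\Theta_j(g)\|\le|G|e^{-1000U}$. Lemma 2 and (3) now give
$$2^{-U-1}\le2M|G|^{M+1}e^{-1000U}.$$
This is false, since $M|G|^{M+1}\le2^{3M\lambda}\le2^U$. ∎

## 6. Proof of Theorem A

The next lemma produces hypotheses (ii) and (iii). It uses the square-root saving for powers of commutators, as in [BT]. It also uses Milnor's argument on normal closures, in the form given in [EMST, §3].

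**Lemma 6.** *Let $x$ be a unit vector, let $\rho>0$, and let $H\le G$ be generated by a symmetric set $X$. Let $N_0\trianglelefteq H$, with $H/N_0$ nilpotent of class at most $c$. Suppose every element of $X\cup N_0$ moves $x$ by at most $\rho$.*

*Then there are $N\trianglelefteq H$ containing $N_0$, and an abelian normal subgroup $A$ of $\Gamma=H/N$, such that (ii) and (iii) of Proposition 5 hold and*
$$|x-P_Nx|\le2^{c+5}\lambda^3\rho.$$

*Proof.* Start with $N=N_0$, so that $|x-P_Nx|\le\rho$. Given $N$, put $\Gamma=H/N$ and $x_0=P_Nx$. For $g\in\Gamma$ put $\ell(g)=|gx_0-x_0|$. The function $\ell$ is subadditive and invariant under inversion. Since $P_N$ commutes with $H$, we have $\ell\le\rho$ on the image of $X$.

The normal closure of any $Y\subseteq\Gamma$ is generated by the conjugates of $Y$ by words of length at most $\lambda$ in $X$. Indeed, the subgroups generated by conjugates by words of length at most $i$ increase with $i$, and once two consecutive ones agree, they are normal.

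Let $A$ be the normal closure of
$$\{g\in\Gamma:\ \ell(g^i)<\rho\text{ for all }1\le i\le T\}.$$
Then (iii) holds. By the previous paragraph, $A$ is generated by elements $u$ with
$$\ell(u^i)\le3\lambda\rho\qquad(0\le i\le T).$$

If $A$ is abelian and (ii) holds, stop. Otherwise we claim that there is $1\ne b\in Z(A)$ with
$$\ell(b^i)\le12\cdot2^c\lambda\rho\quad\text{for all }i.\tag{4}$$
If $A$ is abelian, take an element violating (ii).

Suppose instead that $A$ has class $s$, where $2\le s\le c$. Some left-normed commutator $b=[u_1,\dots,u_s]$ of the above generators is nontrivial, and it is central in $A$. Commutators of weight $s$ in $A$ are multiplicative in each entry, so
$$b^{ij}=[u_1^i,u_2^j,u_3,\dots,u_s].$$
This commutator is a word of length at most $2^{c+1}$ in its entries. Hence $\ell(b^{ij})\le6\cdot2^c\lambda\rho$ for $0\le i,j\le T$. The order of $b$ is at most $n\le T^2$, so every power of $b$ has the form $b^{iT}b^j$ with $0\le i,j<T$. This proves (4).

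The normal closure $Z$ of $b$ in $\Gamma$ lies in $Z(A)$, so it is abelian. It is generated by at most $\lambda$ conjugates of $b$ by words of length at most $\lambda$. Hence every $z\in Z$ satisfies
$$\ell(z)\le\lambda\,(12\cdot2^c\lambda\rho+2\lambda\rho)\le2^{c+4}\lambda^2\rho.$$
Replace $N$ by the preimage of $Z$ in $H$, and start again. This strictly enlarges $N$, and it changes $P_Nx$ by at most $2^{c+4}\lambda^2\rho$. The process stops after at most $\lambda$ replacements, which gives the stated bound. ∎

We need the following special case of a theorem of Breuillard and Tointon [BT, Theorem 4.1(1)]. Their proof rests on the Breuillard–Green–Tao theorem on approximate groups.

> For every $\eta>0$ there is an integer $c=c(\eta)\geq 1$ with the following property. Let $L$ be a finite group with a symmetric generating set $S\ni1$, and suppose the Cayley graph has diameter $\gamma\ge\max(|L|^\eta,c)$. Then $L$ has a normal subgroup $N_0\subseteq S^{\lfloor\gamma^\eta\rfloor}$ such that $L/N_0$ has a nilpotent subgroup of index and class at most $c$.

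*Proof of Theorem A.* The lower bound is Schmid's. For the upper bound, fix an integer $s>20/\varepsilon$, and put
$$\eta=s^{-2},\qquad c=c(\eta),\qquad P=|G|^\eta.$$
Groups of bounded order are covered by Noether's bound. So we may assume $P\ge40\cdot2^{c+5}\lambda^3$. In particular $P\ge2c$.

Let $(\varphi,x)$ be a witness of any degree $d$. Put
$$r_j=P^{-2j},\qquad S_j=\{g\in G:|gx-x|\le r_j\},\qquad L_j=\langle S_j\rangle.$$
Choose $1\le j\le s$ with $[L_{j-1}:L_j]\le|G|^{1/s}$.

There are subgroups $N_0\trianglelefteq H\le L_j$ such that
$$N_0\subseteq S_j^{\lfloor P\rfloor},\qquad[L_j:H]\le c,\qquad H/N_0\text{ is nilpotent of class at most }c.$$
Indeed, let $\gamma$ be the diameter of $L_j$ with respect to $S_j$. If $\gamma\le P$, take $N_0=H=L_j$. Otherwise apply the quoted theorem, noting that $\gamma^\eta\le|G|^\eta=P$.

By Schreier's lemma, $H$ is generated by $X=H\cap S_j^{2c-1}$. So every element of $X\cup N_0$ moves $x$ by at most $\rho:=Pr_j$. Lemma 6 supplies $N$ and $A$ satisfying (ii) and (iii).

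Take $L=L_{j-1}$ and $r=r_{j-1}=P\rho$. Then $10\rho\le r\le1$, and
$$|x-P_Nx|\le2^{c+5}\lambda^3\rho\le r/40.$$
Every element outside $L$ moves $x$ by more than $r$. So (i) holds too. Finally,
$$M=[L:H]\le c|G|^{1/s},\qquad\rho^{-1}\le P^{2s}=|G|^{2/s}.$$
Proposition 5 gives
$$d\le C\,3^cc^4\,n\,\lambda^6\,|G|^{20/s}=O_\varepsilon\big(n|G|^\varepsilon\big).$$
This bound does not depend on $V$. By Lemma 1, $R_d\subseteq I$ for every larger $d$, and the theorem follows. ∎

## 7. Proof of Theorem C

Here divisibility by $p$ takes the place of analytic smallness. The use of the augmentation ideal goes back to Olson's treatment of abelian $p$-groups [O].

Put $d=at+1$, and let
$$\Omega=\frac1{|G|}\sum_{g\in G}(1-g)^{\otimes d}\in\mathbb Q[G^d]$$
act on $V^{\otimes d}$. Let $\pi:V^{\otimes d}\to R_d$ be multiplication. Since
$$\frac1{|G|}\sum_{g\in G}\prod_{i=1}^d(v_i-gv_i)\equiv v_1\cdots v_d\pmod I,$$
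the image of $\pi\circ(1-\Omega)$ lies in $I$.

By the definition of $t$, every product $(1-g_1)\cdots(1-g_t)$ lies in $p\,\mathbb Z[G]$. Hence
$$\Omega^t=p^{-at}\sum_{g_1,\dots,g_t}\big((1-g_1)\cdots(1-g_t)\big)^{\otimes d}\in p\,\mathbb Z[G^d].$$
Eigenvalues of elements of $\mathbb Z[G^d]$ are algebraic integers, and $1/p$ is not one. So $1$ is not an eigenvalue of $\Omega$. Thus $1-\Omega$ is invertible, $R_d\subseteq I$, and $\beta(G)\le at+1$.

By the theorems of Jennings and Lazard [DDMS, Chapters 11–12],
$$t=1+(p-1)\sum_ii\,d_i,\qquad\text{where}\quad p^{d_i}=[D_i:D_{i+1}],\quad D_i=\prod_{jp^k\ge i}\gamma_j(G)^{p^k}.$$
A nontrivial factor $\gamma_j(G)^{p^k}$ has $j\le a$ and $p^k\le n/p$. So $d_i=0$ for $i>an/p$, and
$$t\le1+(p-1)a^2n/p\le a^2n.$$
For the Heisenberg group, $d_1=2$ and $d_2=1$, so $t=4p-3$. ∎

## 8. Proof of Corollary D

**Part 1.** Every connected Cayley graph of a subgroup of $\mathrm{Sym}(m)$ has diameter at most $\exp\big((1+o(1))\sqrt{m\log m}\big)$, by [BS]. For subgroups of $\mathrm{GL}_m(q)$ the diameter is at most $q^{O(m\log^2m)}$, by [HMPQ]. Apply Theorem B, using $\log|G|\le m\log m$ and $\log|G|\le m^2\log q$ respectively.

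**Part 2.** The following reduction is proved in [HMP, §5]. Suppose $0<\epsilon\le0.1$ and
$$\beta(H)\le2^{-\epsilon}|H|^{1-\epsilon}\quad\text{for every almost simple group }H.\tag{5}$$
Then every finite group $G$ satisfies $\beta(G)\le|C|^\epsilon|G|^{1-\epsilon}$, where $C$ is a largest characteristic cyclic subgroup.

In [HMP, §6], (5) is verified with $\epsilon=0.01$ whenever the socle of $H$ is not alternating. By part 1, all but finitely many almost simple $H$ with alternating socle satisfy $\beta(H)\le|H|^{1/2}$. The remaining ones satisfy $\beta(H)<|H|$ by [S]. So (5) holds for some absolute $\epsilon>0$, and then $[G:C]\le(|G|/\beta(G))^{1/\epsilon}$.

**Parts 3 and 4.** A simple group $S$ of Lie type of bounded rank over $\mathbb F_q$ has order $q^{O(1)}$. It has a semisimple element whose order is at least a constant multiple of $q$. Hence $|S|\le n(S)^{O(1)}$. The nonabelian group of order $pq$ has $n(G)=p$ and $|G|<p^2$. Both statements now follow from Theorem A. ∎

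## References

[B] S. Banach, Über homogene Polynome in $(L^2)$, *Studia Math.* 7 (1938), 36–44.

[BS] L. Babai and Á. Seress, On the diameter of permutation groups, *European J. Combin.* 13 (1992), 231–243.

[BT] E. Breuillard and M. Tointon, Nilprogressions and groups with moderate growth, *Adv. Math.* 289 (2016), 1008–1055; arXiv:1506.00886.

[C] K. Cziszter, On the Noether number of $p$-groups, arXiv:1604.01938.

[CD] K. Cziszter and M. Domokos, Groups with large Noether bound, *Ann. Inst. Fourier* 64 (2014); arXiv:1105.0679.

[DDMS] J. Dixon, M. du Sautoy, A. Mann and D. Segal, *Analytic pro-$p$ groups*, 2nd ed., Cambridge University Press, 1999.

[DH] M. Domokos and P. Hegedűs, Noether's bound for polynomial invariants of finite groups, *Arch. Math.* 74 (2000), 161–167.

[EH] P. Erdős and H. Heilbronn, On the addition of residue classes mod $p$, *Acta Arith.* 9 (1964), 149–159.

[EMST] S. Eberhard, E. Maini, L. Sabatini and G. Tracey, Diameter bounds for arbitrary finite groups and applications, arXiv:2604.15303.

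[F] J. Fogarty, On Noether's bound for polynomial invariants of a finite group, *Electron. Res. Announc. Amer. Math. Soc.* 7 (2001), 5–7.

[HMP] P. Hegedűs, A. Maróti and L. Pyber, Finite groups with large Noether number are almost cyclic, *Ann. Inst. Fourier* 69 (2019); arXiv:1706.08290.

[HMPQ] Z. Halasi, A. Maróti, L. Pyber and Y. Qiao, An improved diameter bound for finite simple groups of Lie type, *Bull. London Math. Soc.* 51 (2019); arXiv:1812.04566.

[N] E. Noether, Der Endlichkeitssatz der Invarianten endlicher Gruppen, *Math. Ann.* 77 (1916), 89–92. English translation by C. McLarty, 2015.

[O] J. E. Olson, A combinatorial problem on finite abelian groups I, *J. Number Theory* 1 (1969), 8–10.

[S] B. J. Schmid, Finite groups and invariant theory, in *Topics in invariant theory*, Lecture Notes in Math. 1478, Springer, 1991, 35–66.
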